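\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\vp{\varepsilon}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\T{\mathcal{T}}
\def\G{\mathcal{G}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\LL{\mathbb{L}}
\def\MM{\mathbb{M}}
\def\h{\mathrm{h}}

\title{Depth profile of depth-weighted trees at all depths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the depth-weighted random recursive trees of Leckey, Mitsche and Wormald. For every weight function bounded from above and from below, we prove that the whole depth profile, from the root to the deepest vertex, lies within a single tight factor of a deterministic sequence. No law of large numbers is assumed for the weights. The logarithm of this sequence is given by a convex minorant formula up to an error $O((\log n)^{1/3})$, and this exponent cannot be lowered. Below an explicit critical depth we obtain an almost sure equivalent of the profile, also for unbounded weights. These results strengthen a theorem of Kammerer and show that its limit function has no real zeros, which was left open. The main tools are differential inequalities for a recursion of KPP type and a maximal inequality for the tree conditioned not to be too deep.
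\end{abstract}

\section{Introduction}
The profile of a rooted tree records how many vertices lie at each distance from the root. The uniform random recursive tree with $n$ vertices has depth equivalent to $e\log n$ \cite{Pit94}, and for $\theta<e$ its profile at depth $\theta\log n$ is asymptotically a random multiple of its mean \cite{FHN06,KMS17}. Similar results hold when the attractiveness of a vertex depends on its time of arrival \cite{Sen21}.

In the depth-weighted trees of \cite{LMW20}, the attractiveness of a vertex $v$ depends instead on its depth $d(v)$, that is, on its distance to the root. Let $\N=\{0,1,\dots\}$ and $f:\N\to(0,\infty)$. The tree $\T_0$ consists of the root. Given $\T_n$, the tree $\T_{n+1}$ is formed by adding a child to a vertex $v$ chosen with probability $f(d(v))/Z_n$, where $Z_n\coloneqq\sum_{u\in\T_n}f(d(u))$. We write $\LL_n(k)$ for the number of vertices of $\T_n$ at depth $k$ and $d(\T_n)$ for the largest depth, and we set
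\[
S_k\coloneqq\sum_{j=0}^{k-1}\log f(j),\qquad \h_n\coloneqq\sum_{i=0}^{n-1}\frac1{Z_i},\qquad m_t(k)\coloneqq e^{S_k}\frac{t^k}{k!}.
\]
We say that $f$ is \emph{bounded} if $c\le f\le 1/c$ for some $c\in(0,1]$.

For bounded $f$ the depth is of order $\log n$ \cite{LMW20,LLLM26}. The profile was studied by Kammerer \cite[Theorem 1.1]{Kam26} when $f$ is bounded and
\begin{equation}\label{LLN}
S_k/k\longrightarrow0 .
\end{equation}
That theorem gives a Gaussian approximation of $e^{-S_k}\LL_n(k)$ around $k=\h_n$, the equivalents $\h_n\sim\log n$ and $d(\T_n)\sim e\log n$, and the almost sure estimate
\begin{equation}\label{Kam}
\log\LL_n(\lfloor e^z\h_n\rfloor)=S_{\lfloor e^z\h_n\rfloor}+(1-z)e^z\h_n-\tfrac12\log\h_n+O(1).
\end{equation}
The estimate is uniform on compact subsets of $(-\infty,1)$ which avoid the zeros of a random analytic function $W_\infty$. Whether such zeros exist is left open in \cite{Kam26}. It is also shown there that without \eqref{LLN} the ratio $d(\T_n)/\log n$ need not converge.

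\paragraph{Main results.} Our main theorem keeps an error of order one, in probability, while removing the assumption \eqref{LLN} and every restriction on the depth.

For $k\ge1$ and $x\ge0$, let $(R_j)_{0\le j\le k}$ be the greatest convex minorant of the sequence $(S_0,\dots,S_{k-1},S_k-x)$. With the convention $\sup\emptyset=0$, define
\begin{equation}\label{defPhi}
B_k(x)\coloneqq\sum_{j=0}^{k-1}e^{-1-(R_{j+1}-R_j)},\qquad
\Phi(k,t)\coloneqq\sup\{x\ge0:B_k(x)\le t\},\qquad
t_n^*\coloneqq\min_{k\ge1}B_k(\log n).
\end{equation}

\begin{theorem}\label{main}
Let $f$ be any bounded weight function and let $\MM_n(k)$ be a median of $\LL_n(k)$. Then the sequence
\[
\Delta_n\coloneqq\max_{k\in\N}\left|\log\frac{1+\LL_n(k)}{1+\MM_n(k)}\right|
\]
is tight, and $\Delta_n=O(\log\log n)$ almost surely. Moreover, uniformly in $k\ge1$,
\begin{equation}\label{explicit}
\log(1+\MM_n(k))=\Phi(k,t_n^*)+O\big((\log n)^{1/3}\big).
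\end{equation}
\end{theorem}

Tightness cannot be replaced by convergence to zero, even for $f\equiv1$ \cite{FHN06}. The proof also identifies $\log(1+\MM_n(k))$ up to $O(1)$ in terms of a one-dimensional integral recursion, see \eqref{median}.

Below a critical depth we obtain an almost sure equivalent. Here $f$ need not be bounded.

\begin{theorem}\label{equiv}
Assume only that $\ell\coloneqq\liminf_k S_k/k>-\infty$, and let $\theta_c\coloneqq e^{1+\ell}\in(0,\infty]$. Almost surely on the event $\{\h_n\to\infty\}$, there is a continuous function $V:[0,\theta_c)\to(0,\infty)$, analytic on $(0,\theta_c)$ and with $V(0)=1$, such that for every $\theta<\theta_c$,
\[
\LL_n(k)\sim V(k/\h_n)\,e^{S_k}\frac{\h_n^k}{k!}\qquad\text{uniformly in }0\le k\le\theta\h_n .
\]
On the same event $\liminf_n d(\T_n)/\h_n=\theta_c$, so that $\theta_c$ cannot be replaced by a larger number.
\end{theorem}

The event $\{\h_n\to\infty\}$ has probability one if $\sum_km_t(k)<\infty$ for all $t$, for instance if $f(k)=o(k)$. Under \eqref{LLN}, the random normalisation $\h_n$ can be replaced by a deterministic one.

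\begin{corollary}\label{coro}
Assume \eqref{LLN}, with $f$ not necessarily bounded, and define $t_n$ by $\sum_km_{t_n}(k)=n$. Then $t_n\sim\log n$. Almost surely, $\h_n-t_n$ converges, $d(\T_n)/\log n\to e$, and for every $\theta<e$,
\[
\LL_n(k)\sim\frac{V(k/t_n)}{V(1)^{k/t_n}}\,e^{S_k}\frac{t_n^k}{k!}\qquad\text{uniformly in }0\le k\le\theta\log n .
\]
\end{corollary}

\begin{remark}
The function of \cite{Kam26} is $W_\infty(z)=\lim_ne^{-e^z\h_n}\sum_k\LL_n(k)e^{zk-S_k}$, except that finitely many terms are omitted there from $\h_n$, which only increases the limit. Theorem \ref{equiv} and the law of large numbers for Poisson variables give $W_\infty(z)\ge V(e^z)>0$ for all $z<1$. Thus, almost surely, $W_\infty$ has no zero on $(-\infty,1)$.
\end{remark}

Finally, the error term in \eqref{explicit} is optimal.

\begin{proposition}\label{example}
There is a weight function with values in $[1,2]$ for which
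\[
\limsup_{n\to\infty}\,(\log n)^{-1/3}\max_{k\ge1}\big|\log(1+\MM_n(k))-\Phi(k,t_n^*)\big|>0 .
\]
\end{proposition}

\paragraph{Related results on branching random walks.} In continuous time, the birth times of the vertices form a branching random walk whose reproduction law depends on the generation. Tightness of the extreme position in such walks is proved under various assumptions in \cite{BZ09,Fan12,Kri22}. Those results concern one particle, whereas Theorem \ref{main} concerns the populations of all generations at once. For smoothly varying environments, the extreme position is given by a constrained optimisation problem with a correction of cube-root order \cite{FZ12,Mal15}. Formula \eqref{defPhi} and the exponent $1/3$ are the counterparts of these results for an arbitrary bounded environment. Sharp counts of particles near the tip of homogeneous branching Brownian motion can be found in \cite{Fla25}.

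\paragraph{Techniques.} We use the continuous-time embedding of \cite{LMW20,LLLM26}. Theorem \ref{equiv} follows Biggins' approach to additive martingales \cite{Big92} (see \cite{WH17} for random environments), with the normalisation $e^{-S_k}$ of \cite{Kam26}. Zeros are excluded by decomposing at the root as in \cite{BG79}. No self-similarity is needed, because the root has infinitely many children with identically distributed subtrees.

Beyond the critical depth the mean no longer describes the profile, and Theorem \ref{main} needs other arguments. We first treat a single depth by a steepness comparison in the spirit of \cite{KPP37}. We then condition the tree not to reach a given depth, which acts as a barrier adapted to $f$. The key estimate, Proposition \ref{key}, bounds a moment of order $5/4$ for the conditioned tree, uniformly in the weights. We turn it into a maximal inequality over all depths by using total positivity \cite{Kar68} and a bound on long lines of descent which is a variant of the conductance bound of \cite{Lyo92}.

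\paragraph{Further directions.} We do not obtain limit laws beyond the critical depth, nor a closed formula for $\log(1+\MM_n(k))$ with bounded error. It would be interesting to find both for special classes of weights, such as i.i.d.\ weights.

\paragraph{Outline.} Section \ref{sec2} introduces the embedding and the martingales. Theorem \ref{equiv} and Corollary \ref{coro} are proved in Section \ref{sec3}. Section \ref{sec4}, the main part of the paper, proves the bounds on $\Delta_n$. Section \ref{sec5} proves \eqref{explicit}, and Section \ref{sec6} gives the example of Proposition \ref{example}. Throughout, $C$ and $\kappa$ denote positive finite constants which may change from line to line.

\section{Continuous time and martingales}\label{sec2}
The root is born at time $0$. After its birth, each vertex at depth $j$ has children at the times of an independent Poisson process of rate $f(j)$. Let $T_v$ be the birth time of $v$, let $N_t(k)$ be the number of vertices at depth $k$ born by time $t$, and let $0=\tau_0<\tau_1<\cdots$ be the successive birth times. By the memoryless property (see \cite[Lemma 3.1]{LMW20}), we may take $\T_n$ to be the tree at time $\tau_n$. Then
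\begin{equation}\label{embed}
\LL_n(k)=N_{\tau_n}(k),\qquad\tau_n=\sum_{i<n}E_i/Z_i,
\end{equation}
where the $E_i$ are i.i.d.\ standard exponential variables independent of $(\T_n)$. In particular the events $\{\tau_n\to\infty\}$ and $\{\h_n\to\infty\}$ agree almost surely.

Let $\G_j$ be generated by the birth times at depths at most $j$. Given $\G_{j-1}$, the birth times at depth $j$ form a Poisson process with intensity $f(j-1)N_s(j-1)\,ds$. By induction their mean measure is $e^{S_j}s^{j-1}ds/(j-1)!$, and $\E N_t(k)=m_t(k)$.

Let $p\in(1,2]$. Independent centred real variables satisfy $\E|\sum\xi_i|^p\le2\sum\E|\xi_i|^p$ \cite{vBE65}. Applying this to finer and finer partitions of a Poisson process, we find that $Y=\sum_{d(v)=j}\varphi(T_v)$, with $\varphi$ complex and integrable for the mean measure, satisfies
\begin{equation}\label{vBE}
\E|Y-\E(Y\mid\G_{j-1})|^p\le4e^{S_j}\int_0^\infty|\varphi(s)|^p\frac{s^{j-1}}{(j-1)!}\,ds .
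\end{equation}
For $\mathrm{Re}\,z>0$, consider the analytic functions
\[
W_j(z)\coloneqq z^je^{-S_j}\sum_{d(v)=j}e^{-zT_v}.
\]
They form a $(\G_j)$-martingale with $W_0=1$.

\begin{lemma}\label{mart}
Assume $\ell>-\infty$. Almost surely, $W_j$ converges to a limit $W$, uniformly on $(0,\bar\theta]$ for every $\bar\theta<\theta_c$. The function $W$ is analytic and everywhere positive on $(0,\theta_c)$, and it extends continuously by $W(0)=1$.
\end{lemma}
\begin{proof}
Fix $\bar\theta<\theta_c$. Since $p^{1/(p-1)}\to e$ as $p\downarrow1$, there are $p\in(1,2)$ and $\gamma\in(0,1)$ such that
\begin{equation}\label{choicep}
e^{-(p-1)S_j}(\bar\theta^{p-1}/p)^j\le C\gamma^{2pj}.
\end{equation}
By \eqref{vBE}, $\E|W_j(z)-W_{j-1}(z)|^p\le4e^{-(p-1)S_j}(|z|^p/(p\,\mathrm{Re}\,z))^j$. Hence, for $\delta>0$ small enough,
\[
\|W_j(z)-W_{j-1}(z)\|_p\le C\gamma^j\theta^{1-1/p}\qquad\text{whenever }0<\theta\le\bar\theta,\ |z-\theta|\le2\delta\theta .
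\]
Let $\mathcal D_i$ be the open disc with centre $(1-\delta/2)^i\bar\theta$ and radius $\delta(1-\delta/2)^i\bar\theta$. These discs cover $(0,\bar\theta]$. Cauchy's formula on the circles of twice the radius gives
\[
\E\sum_{i\ge0}\sum_{j\ge1}\sup_{\mathcal D_i}|W_j-W_{j-1}|<\infty .
\]
This proves the uniform convergence, the analyticity, the identity $\E W(\theta)=1$, and $\sup_{\mathcal D_i}|W-1|\to0$.

It remains to prove positivity. The subtrees of the children $v_1,v_2,\dots$ of the root are i.i.d.\ with weight function $f(\cdot+1)$, which has the same value of $\ell$. Their limits $W^{(i)}$ satisfy
\[
W(\theta)\ge\theta f(0)^{-1}e^{-\theta T_{v_i}}W^{(i)}(\theta)\qquad\text{for all $i$ and all }\theta\in(0,\theta_c).
\]
Since $W^{(1)}$ is continuous with mean one, each point of $(0,\theta_c)$ has a deterministic neighbourhood $I$ with $\P(\inf_IW^{(1)}>0)>0$. Almost surely some $W^{(i)}$ is then positive on $I$, and so is $W$. Countably many such neighbourhoods cover $(0,\theta_c)$.
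\end{proof}

\section{Depth profile below the critical depth}\label{sec3}
In this section we assume that $\ell>-\infty$. We begin with the continuous-time version of Theorem \ref{equiv}.

\begin{proposition}\label{ctequiv}
Almost surely, for every $\theta<\theta_c$,
\[
\max_{0\le k\le\theta t}\left|\frac{N_t(k)}{m_t(k)}-W(k/t)\right|\mathop{\longrightarrow}_{t\to\infty}0 .
\]
\end{proposition}
\begin{proof}
Fix $\bar\theta\in(\theta,\theta_c)$ and take $p,\gamma$ as in \eqref{choicep}. For $1\le k\le\bar\theta t$, write $z=k/t$, $X=N_t(k)/m_t(k)$ and $X_j=\E(X\mid\G_j)$, so that $X_0=1$ and $X_k=X$. For $1\le j\le k$,
\[
X_j=z^je^{-S_j}\sum_{d(v)=j}e^{-zT_v}\psi_j(zT_v),\qquad
\psi_j(y)\coloneqq\frac{k!}{(k-j)!\,k^j}\,e^y\Big(1-\frac yk\Big)^{k-j}\mathbf 1_{y\le k}.
\]
For $y\le k$ we have $\psi_j(y)=\P(\mathrm{Poisson}(k-y)=k-j)/\P(\mathrm{Poisson}(k)=k)$. Stirling's formula therefore gives $\psi_j\le C\sqrt{k/(k-j+1)}\le C\sqrt j$. By \eqref{vBE} and \eqref{choicep},
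\begin{equation}\label{incr}
\|X_j-X_{j-1}\|_p\le C\gamma^j(k/t)^{1-1/p}.
\end{equation}

First let $t$ run through the sequence $\exp(i^{1/5})$ and let $k\le2\log^3t$. By \eqref{incr}, $\E|X-1|$ is summable over these pairs $(t,k)$. So $X\to1$ almost surely, uniformly over them.

Next let $t$ run through the sequence $\sqrt i$ and let $\frac12\log^3t\le k\le\bar\theta t$. Put $J=\lceil A\log t\rceil$. For $A$ large, \eqref{incr} gives $\E|X-X_J|=O(t^{-5})$. The vertices with $zT_v>3J$ contribute to $X_J$ and to $W_J(z)$ an amount whose mean is at most
\[
C\sqrt J\,\P(E_1+\dots+E_J>3J)\le C\sqrt J(3e^{-2})^J=O(t^{-5}).
\]
These errors are summable over the pairs $(t,k)$. For $y\le3J$ we have $\log\psi_J(y)=O(J^2/k)=o(1)$. Hence almost surely, uniformly over these pairs, $X=(1+o(1))W_J(z)+o(1)=W(z)+o(1)$.

In both cases, consecutive times $t<t'$ of the sequence satisfy $(t'/t)^k\to1$ uniformly in the range of $k$ considered. We conclude by the monotonicity of $N_t(k)$ in $t$ and the continuity of $W$.
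\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Let $Z(t)$ be the total weight at time $t$. We have $Z(t)\ge f(0)+f(2)N_t(2)$ and $N_t(2)\sim m_t(2)$. So $\sum_iE_i/Z_i^2\le\int_0^\infty dt/Z(t)<\infty$, and therefore $\sum_iZ_i^{-2}<\infty$ almost surely. Conditioning on $(\T_n)$, we see that $\tau_n-\h_n=\sum_{i<n}(E_i-1)/Z_i$ converges almost surely to a finite limit $\Xi$. On $\{\h_n\to\infty\}$, we get $\tau_n^k=\h_n^ke^{\Xi k/\h_n+o(1)}$ uniformly in $k\le\theta\h_n$. Proposition \ref{ctequiv} now gives the first assertion, with $V(\theta)\coloneqq e^{\Xi\theta}W(\theta)$.

Since $V>0$, it follows that $\liminf d(\T_n)/\h_n\ge\theta_c$. Let $\theta>\theta_c$. We have $m_{k/\theta}(k)\le e^{S_k}(e/\theta)^k$, which is summable along a subsequence with $S_k/k\to\ell$. So almost surely $N_{k/\theta}(k)=0$ for infinitely many $k$. For such $k$, the integer $n$ with $\tau_n\le k/\theta<\tau_{n+1}$ satisfies $d(\T_n)<\theta\tau_{n+1}\sim\theta\h_n$.
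\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
The function $m(t)\coloneqq\sum_km_t(k)$ is finite, so $\tau_n\to\infty$. By \eqref{LLN} and Chernoff's bound for Poisson variables, for every $\vp>0$ there is $\kappa>0$ such that
\[
m(t)=e^{t+o(t)},\qquad\sum_{|k-t|>\vp t}(1+k)m_t(k)=O(e^{(1-\kappa)t}).
\]
Hence $t_n\sim\log n$, and $m'(t)/m(t)=\sum_kkm_t(k)/(tm(t))\to1$. Markov's inequality at integer times, the Borel--Cantelli lemma and monotonicity give $\sum_{|k-t|>2\vp t}N_t(k)=o(m(t))$ almost surely. With Proposition \ref{ctequiv}, we obtain $\sum_kN_t(k)\sim W(1)m(t)$. Taking $t=\tau_n$ shows that $\tau_n-t_n\to-\log W(1)$. So $\h_n-t_n$ converges, and the equivalent follows from Proposition \ref{ctequiv} because $V(\theta)V(1)^{-\theta}=W(\theta)W(1)^{-\theta}$. Finally, for $\theta>e$ we have $\sum_km_{k/\theta}(k)<\infty$, so that $d(\T_n)\le\theta\tau_n$ eventually.
\end{proof}

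\section{Depth profile for bounded weights}\label{sec4}
From now on $c\le f\le1/c$, and we set $c'\coloneqq2e/c$. Then $\theta_c\ge ec$, and for $k\ge1$,
\begin{equation}\label{crude}
m_t(k)\ge1\quad\text{if }k\le ct,\qquad\qquad m_t(k)\le2^{-k}\quad\text{if }k\ge c't .
\end{equation}
In this section $C$ and $\kappa$ depend only on $c$, unless stated otherwise.

\subsection{Concentration at a fixed depth}
Fix $k\ge1$ and $x\ge0$, and mark each vertex at depth $k$ independently with probability $e^{-x}$. The \emph{age} of $v$ at time $t$ is $t-T_v$. Let $u_j(s)$ be the probability that the subtree of a vertex of depth $j$ and age $s$ contains a marked vertex. Then $u_k=e^{-x}$, and for $j<k$,
\begin{equation}\label{rec}
u_j=1-e^{-g_j},\qquad g_j(s)=f(j)\int_0^su_{j+1}(r)\,dr .
\end{equation}
We define
\[
U_k(t,x)\coloneqq u_0(t)=1-\E\big((1-e^{-x})^{N_t(k)}\big),\qquad
\lambda(k,t)\coloneqq\inf\{x\ge0:U_k(t,x)\le1/2\}.
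\]
Our aim is to show that $\log(1+N_t(k))$ is close to $\lambda(k,t)$. The first step is a lower bound on derivatives in time.

\begin{lemma}\label{steep}
We have $g_0'(t)\ge\frac{ck}{k+ct}\,u_0(t)$. If $x=0$, then $g_j'\ge c\,u_j$ for all $j<k$.
\end{lemma}
\begin{proof}
By concavity of $y\mapsto1-e^{-y}$, for $0<b\le c$,
\begin{equation}\label{step}
g_j(s)\le\frac{f(j)}b\,g_{j+1}(s)\quad\Longrightarrow\quad
g_j'(s)\ge f(j)\big(1-e^{-bg_j(s)/f(j)}\big)\ge b\,u_j(s).
\end{equation}
If $x=0$, then $g_{k-1}'=f(k-1)\ge cu_{k-1}$. Integrating $g_{j+1}'\ge cu_{j+1}$ gives the hypothesis of \eqref{step} with $b=c$, so the second claim follows by downward induction.

For the first claim, we show that $u_j(s)\le(1/c+s/(k-j))g_j'(s)$. This holds for $j=k-1$ since $u_{k-1}\le g_{k-1}=sg_{k-1}'$. Suppose it holds for $j+1$ and put $l=k-j-1$. Integrating by parts and using $g_{j+1}\ge u_{j+1}$,
\[
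\int_0^su_{j+1}\le\frac{g_{j+1}(s)}c+\frac1l\Big(sg_{j+1}(s)-\int_0^su_{j+1}\Big).
\]
Hence $\int_0^su_{j+1}\le(1/c+s/(l+1))g_{j+1}(s)$, and \eqref{step} completes the induction.
\end{proof}

The same argument controls $\tau_n$. Let $\bar t_n\coloneqq\E\tau_n=\E\h_n$, and note that
\begin{equation}\label{tbar}
c/(n+1)\le\bar t_{n+1}-\bar t_n\le1/(c(n+1)).
\end{equation}

\begin{lemma}\label{clock}
For all $n\ge1$ and $y\ge0$, we have $\P(|\tau_n-\bar t_n|>y)\le Ce^{-cy}$.
\end{lemma}
\begin{proof}
In this proof only, mark every vertex, whatever its depth, with probability $p=1/(n+1)$. Then \eqref{rec} holds for all $j$ with the constant $a=-\log(1-p)$ added to $g_j$. Suppose first that $f(j)=c$ for all $j\ge J$. Then $u_{J+1}=u_J$ and $g_J'=cu_J$. If $g_{j+1}'\ge cu_{j+1}$, then $g_j\le a+f(j)(g_{j+1}-a)/c\le f(j)g_{j+1}/c$, so $g_j'\ge cu_j$ by \eqref{step}. Thus $u_0'\ge cu_0(1-u_0)$, which says that
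\[
t\longmapsto\log\frac{u_0(t)}{1-u_0(t)}-ct\quad\text{is non-decreasing.}
\]
This extends to any bounded $f$: replace $f$ by $c$ from depth $J$ on and let $J\to\infty$, using $\P(N_t(J)\ge1)\to0$.

Now $u_0(t)=\P(\tau_G\le t)$, where $G$ is an independent geometric variable with $\P(G\le n)\ge1/2$ and $\P(G\ge n)\ge1/e$. Choose $t$ with $u_0(t)=1/2$. Then $\P(\tau_n\le t-y)\le2e^{-cy}$ and $\P(\tau_n>t+y)\le e^{1-cy}$. In particular $|t-\bar t_n|\le C$, and the lemma follows.
\end{proof}

Next we compare the derivatives of $U_k$ in $t$ and in $x$. Differentiating \eqref{rec} repeatedly, and writing $s_0=t$, we get
\begin{align}
\partial_tU_k&=e^{S_k-x}\int_{t>s_1>\dots>s_{k-1}>0}\ \prod_{j=0}^{k-1}e^{-g_j(s_j)}\,ds_1\cdots ds_{k-1},\label{dt}\\
-\partial_xU_k&=e^{S_k-x}\int_{t>s_1>\dots>s_k>0}\ \prod_{j=0}^{k-1}e^{-g_j(s_j)}\,ds_1\cdots ds_k.\label{dx}
\end{align}

\begin{lemma}\label{last}
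Let $k\ge2$, and let $(s_1,\dots,s_{k-1})$ have density proportional to the integrand of \eqref{dt}. Then the density of $s_{k-1}$ is at most $C(1+k/t)$.
\end{lemma}
\begin{proof}
Put $y_i=s_{k-i}$ and $\vp=\min(c/(2e),t/(2k))$. The density of $y_1$ is non-increasing, so it suffices to show that $\P(y_1\le\vp z)\le2ez$ for $z\in(0,1)$.

Let $n\ge0$ be the largest integer such that $y_i\le\vp i$ for all $1\le i\le n$. Since $y_k=t$, we have $n<k$. If $n=0$ then $y_1>\vp$. Otherwise, given $n$ and $(y_i)_{i>n}$, the vector $(y_1,\dots,y_n)$ has density proportional to $\prod_{i\le n}e^{-g_{k-i}(y_i)}$ on the polytope $\{0<y_1<\dots<y_n:\ y_i\le\vp i\text{ for all }i\}$. On this set $g_{k-i}(y_i)\le(y_i/c)^i/i!\le2^{-i}$, so the conditional law is at most $e$ times the uniform law.

The volume $v_n(b)$ of $\{0<y_1<\dots<y_n:\ y_i\le b+i-1\text{ for all }i\}$ satisfies $v_n(0)=0$ and $v_n'(b)=v_{n-1}(b+1)$. This gives the classical formula $v_n(b)=b(b+n)^{n-1}/n!$. Under the uniform law, the event $\{y_1>\vp z\}$ therefore has probability
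\[
\frac{v_n(1-z)}{v_n(1)}=(1-z)\Big(1-\frac z{n+1}\Big)^{n-1}\ge1-2z.\qedhere
\]
\end{proof}

\begin{proposition}\label{pointwise}
\begin{enumerate}[(i)]
\item The function $t\mapsto\lambda(k,t)$ is non-decreasing and $C$-Lipschitz. It vanishes when $k\ge c't$.
\item For $k\ge ct/2$ and $y\ge0$,
\[
U_k(t,\lambda(k,t)+y)\le e^{-\kappa y}\qquad\text{and}\qquad\P\big(|\log(1+N_t(k))-\lambda(k,t)|>y\big)\le Ce^{-\kappa y}.
\]
\item As $t\to\infty$, uniformly in $1\le k\le ct$, we have $\lambda(k,t)=\log m_t(k)+O(1)$ and, almost surely, $\log(1+N_t(k))=\lambda(k,t)+O(1)$. These bounds may depend on $f$, and the second is random.
\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{dt} and \eqref{dx}, the ratio $-\partial_xU_k/\partial_tU_k$ is the mean of $s_{k-1}$, and equals $t$ if $k=1$. By Lemma \ref{last},
\begin{equation}\label{compare}
\partial_tU_k\le C(1+k/t)\,(-\partial_xU_k).
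\end{equation}
If $k\ge c't$, then $U_k(t,x)\le e^{-x}m_t(k)\le e^{-x}/2$, so $\lambda=0$ and (ii) follows from Markov's inequality. The function $\lambda(k,\cdot)$ is continuous, and where it is positive its derivative is $\partial_tU_k/(-\partial_xU_k)\in[0,C]$. This proves (i).

For $ct/2\le k\le c't$, Lemma \ref{steep} and \eqref{compare} give $-\partial_xU_k\ge\kappa U_k(1-U_k)$. Hence $U_k(t,\lambda+y)\le e^{-\kappa y}$, and $1-U_k(t,\lambda-y)\le e^{-\kappa y}$ if $0\le y\le\lambda$. Statement (ii) now follows from the elementary inequalities
\begin{equation}\label{elem}
(1-1/e)\,\P(N_t(k)\ge e^x)\le U_k(t,x),\qquad e^{-1}\,\P(1+N_t(k)\le e^x)\le1-U_k(t,x).
\end{equation}

By Proposition \ref{ctequiv} and \eqref{crude}, almost surely $\log(1+N_t(k))=\log m_t(k)+O(1)$ uniformly in $k\le ct$. Moreover there is $A=A(f)$ such that, for large $t$ and all $k\le ct$, we have $N_t(k)/m_t(k)\in[1/A,A]$ with probability at least $9/10$. Then $U_k(t,x)\le1/10+Am_t(k)e^{-x}$, while \eqref{elem} gives $U_k(t,x)>1/2$ if $e^x\le m_t(k)/A$. This proves (iii).
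\end{proof}

\subsection{Control of the conditioned tree}
Fix $t>0$ and an integer $D$ with $3\le D\le2c't$. In this subsection and the next, $u_j$ and $g_j$ are the functions \eqref{rec} for $k=D$ and $x=0$. Integrals without bounds are over $(0,t)$.

Let $\Q$ be the law of the tree at time $t$ conditioned on $N_t(D)=0$, and let $\omega_j\coloneqq f(j-1)e^{-g_j}$ for $1\le j<D$. By Poisson thinning, the tree is again a branching process under $\Q$: for $j\le D-2$, the ages of the children of a vertex of depth $j$ and age $s$ form a Poisson process with intensity $\omega_{j+1}(r)\,dr$ on $(0,s)$. Since $\omega_{j+1}\le f(j)$, a tree of law $\Q$ can also be realised as a subtree of the unconditioned tree, with the same root.

Under $\Q$, the mean density $\mu_j$ of the ages at depth $j$ is given by
\[
\bar\mu_0\coloneqq1,\qquad\mu_j=\omega_j\bar\mu_{j-1},\qquad\bar\mu_j(s)\coloneqq\int_s^t\mu_j .
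\]
Let $\hat m(k)\coloneqq\E_\Q N_t(k)$. For $1\le k<D$, define
\[
\phi^k_k\coloneqq1/\hat m(k),\qquad\phi_j^k(s)\coloneqq\int_0^s\omega_{j+1}\phi^k_{j+1}\quad(j<k),\qquad\phi_j^k\coloneqq0\quad(j>k).
\]
Thus $\phi_j^k(s)$ is the mean contribution to $N_t(k)/\hat m(k)$ of a vertex of depth $j$ and age $s$. In particular $\phi_0^k(t)=1$, and $\int\phi_j^k\mu_j=1$ for $1\le j\le k$. We write $\eta_j\coloneqq\phi_j^{D-1}$ and $\rho_j\coloneqq\eta_j\mu_j$, which is a probability density. The functions $g_j'=f(j)u_{j+1}$ satisfy the same recursion as the $\eta_j$, so
\begin{equation}\label{eta}
\eta_j=f(j)u_{j+1}/g_0'(t),\qquad g_0'(t)=f(D-1)\,\hat m(D-1).
\end{equation}

\begin{proposition}\label{key}
We have $\sum_{j=1}^{D-1}\int u_{j+1}^{1/4}\rho_j\le C$. Hence $\sum_{j=1}^{D-1}\int\eta_j^{5/4}\mu_j\le Cg_0'(t)^{-1/4}$.
\end{proposition}
\begin{proof}
On $(0,t)$, let $\alpha_j\coloneqq-\bar\mu_j'/\bar\mu_j$, $\beta_j\coloneqq\eta_j'/\eta_j$ and $q_j\coloneqq\eta_j\bar\mu_j$. Note that $\alpha_0=\beta_{D-1}=0$. Unless stated otherwise, $1\le j\le D-2$ in this proof. The definitions give $q_j(0)=q_j(t)=0$ and
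\begin{gather}
\rho_j=\alpha_jq_j,\qquad\rho_{j+1}=\beta_jq_j,\qquad q_j'=\rho_{j+1}-\rho_j,\label{q}\\
a_j\coloneqq\alpha_j'/\alpha_j=\alpha_j-\alpha_{j-1}-g_j',\qquad
b_j\coloneqq-\beta_j'/\beta_j=\beta_j-\beta_{j+1}+g_{j+1}'.\label{ab}
\end{gather}
We claim that $a_j,b_j\ge0$. Recall that the integral of a log-concave function over $(0,s)$, or over $(s,t)$, is log-concave in $s$ \cite{Pre73}. The map $y\mapsto\log(1-\exp(-e^y))$ is increasing and concave, so by \eqref{rec} every $u_j$ is log-concave. Hence $b_j\ge0$. Every $g_j$ is convex, so by induction $\mu_j$ and $\bar\mu_j$ are log-concave. Hence $a_j\ge0$.

\smallskip\noindent\emph{Step 1: the exponent $1$.} For $1\le j\le D-1$ we have $\rho_j'=(\beta_j-g_j'-\alpha_{j-1})\rho_j$. Since $\beta_j\rho_j=\alpha_j\rho_{j+1}$, summing gives $(\sum_{j=1}^{D-1}\rho_j)'=-\sum_{j=1}^{D-1}g_j'\rho_j$. At $0$ only $\rho_{D-1}$ is non-zero, and it is the density of Lemma \ref{last}. Therefore
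\begin{equation}\label{force}
\sum_{j=1}^{D-1}\int g_j'\rho_j\le\rho_{D-1}(0)\le C .
\end{equation}

\smallskip\noindent\emph{Step 2: the total curvature is bounded.} Let $A\coloneqq25^4/c$ and $H(y)\coloneqq(2A-y)_+^2$. For $a\ge0$,
\[
H(y)-aH'(y)\le H(y-a)-a^2\mathbf 1_{y<2A}.
\]
The derivatives of $H(\alpha_j)q_j$ and of $H(\beta_j)q_j$ have integral zero. By \eqref{q} and \eqref{ab}, this gives
\begin{align*}
\int H(\alpha_j)\rho_{j+1}&=\int\big(H(\alpha_j)-a_jH'(\alpha_j)\big)\rho_j\le\int H(\alpha_{j-1}+g_j')\rho_j-\int_{\alpha_j<2A}a_j^2\rho_j,\\
\int H(\beta_j)\rho_j&=\int\big(H(\beta_j)-b_jH'(\beta_j)\big)\rho_{j+1}\le\int H(\beta_{j+1}-g_{j+1}')\rho_{j+1}-\int_{\beta_j<2A}b_j^2\rho_{j+1}.
\end{align*}
Since $0\le g_j',g'_{j+1}\le1/c$, we have $H(\alpha_{j-1}+g_j')\le H(\alpha_{j-1})$ and $H(\beta_{j+1}-g_{j+1}')\le H(\beta_{j+1})+Cg_{j+1}'$. Both families of inequalities then telescope, and \eqref{force} yields
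\begin{equation}\label{curv}
\sum_j\Big(\int_{\alpha_j<2A}a_j^2\rho_j+\int_{\beta_j<2A}b_j^2\rho_{j+1}\Big)\le C .
\end{equation}

\smallskip\noindent\emph{Step 3: $\alpha_j$ rarely exceeds $\beta_j$ by much.} Let $\zeta_j\coloneqq(\min(\alpha_j,2A)-\beta_j)_+$, a bounded and locally Lipschitz function. Almost everywhere,
\[
0\le\zeta_j'\le\alpha_ja_j\mathbf 1_{\alpha_j<2A}+\beta_jb_j\mathbf 1_{\beta_j<2A},
\]
so $\sum_j\int(\zeta_j')^2q_j\le C$ by \eqref{q} and \eqref{curv}. Let $J_j\coloneqq\int\zeta_j^3(\alpha_j-\beta_j)q_j$, which is at least $\int\zeta_j^4q_j$. Integration by parts and the Cauchy--Schwarz inequality give
\[
J_j=-\int\zeta_j^3q_j'=3\int\zeta_j^2\zeta_j'q_j\le3J_j^{1/2}\Big(\int(\zeta_j')^2q_j\Big)^{1/2}.
\]
Hence $\sum_jJ_j\le C$.

\smallskip\noindent\emph{Step 4: the exponent $1/4$.} For $1\le j\le D-1$, let $w_j\coloneqq u_{j+1}^{1/4}\le1$ and $I_j\coloneqq\int w_j\rho_j$, so that $I_{D-1}=1$. For $j\le D-2$ we have $\beta_j=u_{j+1}'/u_{j+1}$, and so
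\begin{equation}\label{wq}
(w_jq_j)'=w_j\big(\tfrac54\rho_{j+1}-\rho_j\big).
\end{equation}
Thus $\int w_j\rho_{j+1}=\frac45I_j$. Outside the set $G\coloneqq\{\alpha_j>\frac98\beta_j\}$ we have $\rho_j\le\frac98\rho_{j+1}$, so the complement of $G$ contributes at most $\frac9{10}I_j$ to $I_j$. Therefore $I_j\le10\int_Gw_j\rho_j$. We split $G$ into three parts.

The set $\{\beta_j>A\}$ is an interval starting at $0$, possibly empty. On it we have $Au_{j+1}\le u_{j+1}'\le u_{j+2}/c$, so that $w_j\le w_{j+1}/25$. Integrating \eqref{wq} over this interval gives
\[
\int_{\beta_j>A}w_j\rho_j\le\frac54\int_{\beta_j>A}w_j\rho_{j+1}\le\frac{I_{j+1}}{20}.
\]
By Lemma \ref{steep}, $\beta_j\ge c(1-u_{j+1})$. So on $\{\beta_j<c/2\}$ we have $u_{j+1}>1/2$ and $w_j\le1\le2g_j'/c$. On the rest of $G$, we have $\zeta_j\ge\beta_j/8\ge c/16$ and $\alpha_j\le9(\alpha_j-\beta_j)$, so this part contributes at most $CJ_j$. Altogether,
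\[
I_j\le\tfrac12I_{j+1}+C\int g_j'\rho_j+CJ_j .
\]
Summing over $j$ and using Steps 1 and 3 proves the first assertion. The second follows from \eqref{eta}.
\end{proof}

\subsection{A maximal inequality}
We now pass from the single depth $D-1$ to all depths. Let $\Psi_j\coloneqq\max_{1\le k<D}\phi_j^k$.

\begin{lemma}\label{envelope}
Let $1\le j<D$. For each $s$, the sequence $k\mapsto\phi_j^k(s)$ is unimodal. Moreover $\int\Psi_j^{5/4}\mu_j\le C\int\eta_j^{5/4}\mu_j$.
\end{lemma}
\begin{proof}
We claim that a linear combination of $n$ of the functions $\phi_j^k$, $j\le k<D$, with non-zero coefficients has at most $n-1$ zeros in $(0,\infty)$, counted with multiplicity. This is clear for $n=1$, and follows in general from Rolle's theorem by downward induction on $j$. Indeed, the derivative of the combination is $\omega_{j+1}$ times the same combination of the $\phi_{j+1}^k$. If the term $k=j$ is present, it disappears on differentiating. If it is absent, the combination has an additional zero at $0$.

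As $s\to0$, $\phi_j^k(s)$ is of order $s^{k-j}$. So for $j\le k<k'$, the ratio $\phi_j^k/\phi_j^{k'}$ tends to infinity at $0$. By the case $n=2$ it has no critical point, so its derivative is negative.

Now let $j\le k_1<k_2<k_3$ and $s>0$. The ratios $\phi_j^{k_1}/\phi_j^{k_2}$ and $\phi_j^{k_3}/\phi_j^{k_2}$ have derivatives of opposite signs, so there are $c_1,c_3>0$ such that $c_1\phi_j^{k_1}+c_3\phi_j^{k_3}-\phi_j^{k_2}$ has a double zero at $s$. This function is positive near $0$, so by the case $n=3$ it is non-negative everywhere. Integrating it against $\mu_j$ gives $c_1+c_3\ge1$. Hence $\phi_j^{k_2}(s)\ge\min(\phi_j^{k_1}(s),\phi_j^{k_3}(s))$. As $\phi_j^k=0$ for $k<j$, unimodality follows.

Let $s_*$ be the median of $\rho_j$. Since $\phi_j^k/\eta_j$ is non-increasing and $\int\phi_j^k\mu_j\le1$, we have $\Psi_j\le2\eta_j$ on $[s_*,t)$. Since $\phi_j^k$ is non-decreasing, we have $\Psi_j\le1/\bar\mu_j$ everywhere, whence $\int_0^{s_*}\Psi_j^{5/4}\mu_j\le4\bar\mu_j(s_*)^{-1/4}$. We conclude by H\"older's inequality:
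\[
\frac12=\int_{s_*}^t\eta_j\mu_j\le\Big(\int\eta_j^{5/4}\mu_j\Big)^{4/5}\bar\mu_j(s_*)^{1/5}.\qedhere
\]
\end{proof}

The next two lemmas are general facts on Poisson processes and on trees with Poisson offspring.

\begin{lemma}\label{poisson}
Let $\Pi$ be a Poisson process with finite intensity $\nu$. Let $(\varphi^k)$ be a finite sequence of measurable functions with values in $[0,b]$ which is unimodal in $k$ at each point. Then $\E\max_k|\int\varphi^kd(\Pi-\nu)|\le4b\sqrt{|\nu|}$, where $|\nu|$ is the total mass of $\nu$.
\end{lemma}
\begin{proof}
The sequence $\varphi^k$ is the difference of two non-decreasing sequences with values in $[0,b]$. Let $(\psi^k)$ be one of them. Give each point $y$ of $\Pi$ an independent uniform label $\xi_y\in[0,b]$. The process $k\mapsto b\sum_y\mathbf 1_{\xi_y\le\psi^k(y)}-\int\psi^kd\nu$ has independent centred increments and variance at most $b^2|\nu|$. By Doob's inequality, its maximal absolute value has mean at most $2b\sqrt{|\nu|}$. Its conditional expectation given $\Pi$ is $\int\psi^kd(\Pi-\nu)$, and Jensen's inequality concludes.
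\end{proof}

The \emph{type} of a vertex is the pair formed by its depth and its age.

\begin{lemma}\label{chains}
Consider finitely many independent trees of law $\Q$. Call a non-root vertex red if its type lies in a given measurable set, and let $n$ be the expected number of red vertices. For $r\ge1$, the probability that some line of descent contains $r$ red vertices is at most $2n/r^2$.
\end{lemma}
\begin{proof}
For a vertex of type $y$, let $n(y)$ be the expected number of its red strict descendants. Let $\pi_r(y)=1-e^{-\gamma_r(y)}$ be the probability that $r$ of them lie on one line of descent. We show that $\gamma_r(y)\le2n(y)/r^2$ for all $r\ge1$, by downward induction on the depth. The lemma then follows by summing over the roots.

At depth $D-1$ both sides vanish. In general, $\gamma_r(y)$ is the integral, against the intensity of the types $z$ of the children, of $\pi_r(z)$ if $z$ is not red and of $\pi_{r-1}(z)$ if $z$ is red, where $\pi_0=1$. In the first case, $\pi_r(z)\le2n(z)/r^2$. In the second case we need $\pi_{r-1}(z)\le2(1+n(z))/r^2$. This is trivial for $r=1$. For $r\ge2$, the inequality $1-e^{-\gamma}\le2\gamma/(2+\gamma)$ and the Cauchy--Schwarz inequality give
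\[
\pi_{r-1}(z)\le\frac{2n(z)}{n(z)+(r-1)^2}\le\frac{2(1+n(z))}{r^2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{maximal}
Let $N^{(1)},\dots,N^{(K)}$ be the profiles of $K$ independent trees of law $\Q$. Then
\[
\E\max_{1\le k<D}\left|\frac{N^{(1)}(k)+\dots+N^{(K)}(k)}{K\hat m(k)}-1\right|\le C\big(Kg_0'(t)\big)^{-1/5}.
\]
\end{proposition}
\begin{proof}
We view $\phi^k$ and $\Psi$ as functions of the type. For a vertex $v$ of the forest, let $\Pi_v$ be the Poisson process of the types of its children, and let $\nu_v$ be its intensity. The integral $\int\phi^kd\nu_v$ equals $\phi^k(v)$ if $d(v)<k$, and vanishes otherwise. By telescoping,
\[
Y_k\coloneqq\frac{N^{(1)}(k)+\dots+N^{(K)}(k)}{\hat m(k)}-K=\sum_v\int\phi^k\,d(\Pi_v-\nu_v).
\]
Let $\sigma\coloneqq(K\sum_{j\ge1}\int\Psi_j^{5/4}\mu_j)^{4/5}$. By Proposition \ref{key} and Lemma \ref{envelope}, $\sigma\le CK^{4/5}g_0'(t)^{-1/5}$. So it suffices to prove that $\E\max_k|Y_k|\le C\sigma$.

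For $i\in\Z$, let $\mathcal C_i$ be the set of types of positive depth with $2^{-i-1}\sigma<\Psi\le2^{-i}\sigma$. The expected number $n_i$ of vertices with type in $\mathcal C_i$ is at most $2^{5(i+1)/4}$. Write $Y_k=\sum_iY_k^i$, where $Y_k^i$ is obtained by restricting the integrals to $\mathcal C_i$. Trivially, $\E\max_k|Y_k^i|\le2^{1-i}\sigma n_i$. The sum of these bounds over $i<0$ is at most $C\sigma$.

Fix $i\ge0$ and call a vertex red if its type lies in $\mathcal C_i$. Define the \emph{rank} of $v$ as the number of red vertices on the path from its root to $v$, including $v$. For $r\ge1$, let $\Pi^r$ and $\nu^r$ be the sums of the restrictions of $\Pi_v$ and $\nu_v$ to $\mathcal C_i$, over the vertices $v$ of rank $r-1$. Then
\[
Y_k^i=\sum_{r\ge1}\int\phi^k\,d(\Pi^r-\nu^r),\qquad\sum_{r\ge1}\E|\nu^r|=n_i .
\]
The vertices of rank at most $r-1$ can be explored without revealing the red children of the vertices of rank $r-1$. Restrictions of a Poisson process to disjoint sets are independent. So, given this exploration, $\Pi^r$ is a Poisson process with intensity $\nu^r$. By Lemmas \ref{envelope} and \ref{poisson} and the Cauchy--Schwarz inequality,
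\[
\E\max_k|Y_k^i|\le2^{2-i}\sigma\sum_{r\ge1}\E\sqrt{|\nu^r|}\le2^{2-i}\sigma\sqrt{n_i}\,\Big(\sum_{r\ge1}\P(\nu^r\ne0)\Big)^{1/2}.
\]
By Lemma \ref{chains}, the last sum is at most $1+\sum_{r\ge1}\min(1,2n_i/r^2)\le1+3\sqrt{n_i}$. Hence $\E\max_k|Y_k^i|\le C\sigma2^{-i}2^{15i/16}$, which is summable over $i\ge0$.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of the bounds on $\Delta_n$ in Theorem \ref{main}]
We first show that
\[
\Delta(t)\coloneqq\max_{k\ge1}|\log(1+N_t(k))-\lambda(k,t)|
\]
is tight as $t\to\infty$. By Proposition \ref{pointwise}(iii), only the depths $k\ge ct$ need attention.

Fix $\vp\in(0,1/2)$, and let $D$ be the smallest integer with $\P(N_t(D)\ge1)<\vp$. For large $t$ we have $3\le D\le2c't$. We claim that $g_0'(t)\ge c\vp/2$. If $u_0(t)\ge\vp/2$, this follows from Lemma \ref{steep}. Otherwise $\hat m(D-1)\ge\P(N_t(D-1)\ge1,\,N_t(D)=0)\ge\vp/2$, and it follows from \eqref{eta}. By Proposition \ref{maximal}, we can therefore choose $K=K(c,\vp)\ge2$ such that
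\begin{equation}\label{Kcopies}
\P\big(N^{(1)}(k)+\dots+N^{(K)}(k)\ge K\hat m(k)/2\text{ for all }k\ge1\big)\ge1-\vp .
\end{equation}
Here $\hat m(k)=0$ for $k\ge D$. In particular $\Q(N_t(k)\ge\hat m(k)/2)\ge1/(2K)$ for each $k$, while $\Q(N_t(k)\le2\hat m(k))\ge1/2$ by Markov's inequality. Since $\P\ge\Q/2$, Proposition \ref{pointwise}(ii) implies that
\begin{equation}\label{mhat}
|\log(1+\hat m(k))-\lambda(k,t)|\le C_\vp\qquad\text{for all }k\ge ct/2,
\end{equation}
where $C_\vp$ depends only on $c$ and $\vp$.

\smallskip\noindent\emph{Upper bound.} Proposition \ref{maximal} for a single tree gives
\[
\P\big(N_t(k)>y\,\hat m(k)\text{ for some }k\ge1\big)\le\vp+C_\vp/y .
\]
By \eqref{mhat}, with probability at least $1-2\vp$ we have $\log(1+N_t(k))\le\lambda(k,t)+C_\vp$ for all $k\ge ct$.

\smallskip\noindent\emph{Lower bound.} Apply the above to the weight function $f(\cdot+1)$, and denote the corresponding objects by $\hat m^+$, $\lambda^+$ and $U^+$. Choose $A=A(c,\vp)$ such that the root has at least $K$ children by time $A$ with probability at least $1-\vp$. The subtrees of its first $K$ children, each observed at age $t$, contain independent copies of the conditioned tree for $f(\cdot+1)$. By \eqref{Kcopies} and \eqref{mhat}, with probability at least $1-2\vp$,
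\[
\log(1+N_{t+A}(k))\ge\log(1+\hat m^+(k-1))\ge\lambda^+(k-1,t)-C_\vp\qquad\text{for all }k\ge ct .
\]
For these $k$, the first part of Lemma \ref{steep} gives $f(0)U^+_{k-1}(t,x)\ge\frac c2U_k(t,x)$. By Proposition \ref{pointwise}(ii) applied to $U^+$, we get $\lambda(k,t)\le\lambda^+(k-1,t)+C$. Also $\lambda(k,t+A)\le\lambda(k,t)+CA$. This is the required lower bound at time $t+A$, so $\Delta(t)$ is tight as $t\to\infty$.

\smallskip\noindent\emph{Discrete time.} On the event $\{|\tau_n-\bar t_n|\le y\}$ we have $N_{\bar t_n-y}\le\LL_n\le N_{\bar t_n+y}$. By Lemma \ref{clock} and Proposition \ref{pointwise}(i), the sequence $\max_{k\ge1}|\log(1+\LL_n(k))-\lambda(k,\bar t_n)|$ is therefore tight. Consequently
\begin{equation}\label{median}
\log(1+\MM_n(k))=\lambda(k,\bar t_n)+O(1)\qquad\text{uniformly in }k\ge1,
\end{equation}
and $(\Delta_n)$ is tight.

For the almost sure bound, we use the Borel--Cantelli lemma at integer times. By \eqref{crude}, eventually no vertex has depth at least $c't$. By Proposition \ref{pointwise}, $\Delta(t)=O(\log t)$ along the integers, and then for all $t$ by monotonicity. Lemma \ref{clock} along the powers of two and \eqref{tbar} give $\tau_n-\bar t_n=O(\log\log n)$. Hence $\Delta_n=O(\log\log n)$ almost surely.
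\end{proof}

\section{The convex minorant formula}\label{sec5}
This section proves \eqref{explicit}. In the notation of \eqref{defPhi}, set
\[
\theta_j\coloneqq e^{1+R_{j+1}-R_j},\qquad z_j\coloneqq\sum_{i=j}^{k-1}\frac1{\theta_i},\qquad\text{so that }B_k(x)=z_0 .
\]
The slopes of $R$ are non-decreasing in $j$ and at most $\log(1/c)$. Either they are all equal, or the first one is $S_j/j\ge\log c$ for some $j<k$. In both cases,
\begin{equation}\label{thetas}
\theta_0\le\dots\le\theta_{k-1}\le\theta_0/c^2 .
\end{equation}
Each slope is continuous and non-increasing in $x$, and their sum is $S_k-x$. Hence
\begin{equation}\label{Bslope}
B_k(0)\ge ck/e,\qquad B_k(x+y)\ge B_k(x)+cy/e\quad(y\ge0).
\end{equation}
In particular $\Phi(k,\cdot)$ is $(e/c)$-Lipschitz, and $\Phi(k,t)=0$ for $k\ge c't$.

\begin{lemma}\label{super}
For $j<k$ and $s\ge0$, the functions \eqref{rec} satisfy $g_j(s)\le e^{\theta_j(s-z_j)}$.
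\end{lemma}
\begin{proof}
Let $G_j\coloneqq S_j-R_j\ge0$ for $j<k$, and $G_k\coloneqq0$. We prove by downward induction that $g_j(s)\le e^{\theta_j(s-z_j)-G_j}$. We first note that
\[
u_{j+1}(s)\le e^{\theta_j(s-z_{j+1})-G_{j+1}}\quad(j\le k-2),\qquad u_k(s)\le e^{\theta_{k-1}s-x}.
\]
The first bound follows from $u_{j+1}\le\min(1,g_{j+1})$ and the induction hypothesis, because either $\theta_j=\theta_{j+1}$, or $\theta_j<\theta_{j+1}$ and $G_{j+1}=0$. Now integrate over $(-\infty,s)$, and use $\theta_j(z_j-z_{j+1})=1$ together with $f(j)/\theta_j=\exp(G_{j+1}-G_j-1+x\mathbf 1_{j=k-1})$.
\end{proof}

\begin{proposition}\label{lambdaPhi}
As $t\to\infty$, we have $\lambda(k,t)=\Phi(k,t)+O(t^{1/3})$ uniformly in $k\ge1$.
\end{proposition}
\begin{proof}
For $k\ge c't$ both quantities vanish. For $k\le ct$, the line of slope $\log(k/(et))$ through the origin lies below $S$. So $\Phi(k,t)=S_k+k\log(et/k)=\log m_t(k)+O(\log t)$, and Proposition \ref{pointwise}(iii) applies. Assume from now on that $ct\le k\le c't$.

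\smallskip\noindent\emph{Upper bound.} Take $x=\Phi(k,t)+2e/c^4$. By \eqref{Bslope}, $z_0\ge t+2/c^3$. By \eqref{thetas}, $\theta_0\ge c^2k/z_0$. So $\theta_0(z_0-t)\ge c^3t(1-t/z_0)\ge1$ for large $t$. Lemma \ref{super} gives $U_k(t,x)\le1/e$, whence $\lambda(k,t)\le x$.

\smallskip\noindent\emph{Lower bound.} We may assume that $x\coloneqq\Phi(k,t)>0$. Then $z_0=t$, and by \eqref{thetas} all the $\theta_j$ lie in $[\kappa,C]$. Let $w\coloneqq k^{1/3}$. By Proposition \ref{pointwise}(ii), it suffices to prove that $U_k(t,x)\ge e^{-Cw}$.

Let $\xi_0,\dots,\xi_{k-1}$ be independent exponential variables with rates $\theta_0,\dots,\theta_{k-1}$, and let $Y_j\coloneqq\sum_{i<j}(\xi_i-1/\theta_i)$. The quantity $-\partial_xU_k$ is the probability that exactly one marked vertex is born by time $t$, so it is at most $U_k$. In \eqref{dx}, substitute $\xi_j=s_j-s_{j+1}$ and use $e^{S_k-x}=\prod_j(\theta_j/e)$. Since $s_j=z_j-Y_j$, Lemma \ref{super} gives
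\begin{equation}\label{FK}
U_k(t,x)\ge\E\Big(\exp\Big(\sum_{j<k}\theta_j(Y_{j+1}-Y_j)-\sum_{j<k}e^{-\theta_jY_j}\Big)\mathbf 1_{Y_k<0}\Big).
\end{equation}
Put $\delta=1/(4\theta_{k-1})$ and $l=\lceil3w/\delta\rceil$, and consider the event that
\[
Y_j\in[w,3w]\quad(1\le j\le k-l),\qquad Y_{k-i}-\tfrac ilY_{k-l}\in(-\delta,0)\quad(0\le i<l).
\]
On this event $Y_k<0$. The first sum in \eqref{FK} is at least $-Cw$, by summation by parts and the monotonicity of $(\theta_j)$. The second is at most $1+ke^{-\theta_0w}+le^{1/4}\le Cw$. It remains to show that the event has probability at least $e^{-Cw}$.

The first step lands in $[3w/2,5w/2]$ with probability at least $e^{-Cw}$. Cut the following steps, up to time $k-l$, into blocks of length $\lfloor\vp w^2\rfloor$, where $\vp$ is a small constant. By Kolmogorov's inequality, the walk stays within $w/2$ of its starting point during a block with probability at least $9/10$. By the Berry--Esseen theorem, its displacement over a block has a prescribed sign with probability at least $2/5$ when $t$ is large. So, starting in $[3w/2,5w/2]$, with probability at least $3/10$ it stays in $[w,3w]$ and ends the block in $[3w/2,5w/2]$. There are $O(w)$ blocks, and for a last incomplete block Kolmogorov's inequality suffices. Finally, each of the last $l$ steps requires $\xi_j-1/\theta_j$ to lie in an interval of length $\delta$ contained in $[-2\delta,\delta]$, which has conditional probability at least $\kappa$.
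\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By \eqref{tbar}, \eqref{median} and Proposition \ref{lambdaPhi}, the estimate \eqref{explicit} holds with $\bar t_n$ in place of $t_n^*$. As $\Phi$ is Lipschitz in $t$, it suffices to prove that $t_n^*=\bar t_n+O((\log n)^{1/3})$.

Let $F(t)\coloneqq\max_k\Phi(k,t)$. For $n\ge2$, we have $t_n^*\le t$ if and only if $F(t)\ge\log n$. Since $n/d(\T_n)\le\max_{k\ge1}\LL_n(k)\le n$ and $d(\T_n)=O(\log n)$ almost surely, the bounds already proved give
\[
F(\bar t_n)=\log n+O((\log n)^{1/3}).
\]
Let $n_\pm=\lfloor n\exp(\pm A(\log n)^{1/3})\rfloor$ with $A$ large. Then $F(\bar t_{n_-})<\log n<F(\bar t_{n_+})$ for large $n$. So $\bar t_{n_-}\le t_n^*\le\bar t_{n_+}$, and \eqref{tbar} concludes.
\end{proof}

\section{An example where the error term is attained}\label{sec6}
The weights in the example increase by many small jumps. Each jump delays the deepest vertices by a constant amount of time which is not accounted for by $\Phi$.

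\begin{proof}[Proof of Proposition \ref{example}]
A \emph{staircase of order $r$} consists of $r+1$ consecutive blocks of $M=100r^2$ depths, with $f=2^{i/r}$ on block $i$ for $0\le i\le r$. Let $f$ be a concatenation of staircases whose orders grow so fast that the one of order $r$ starts at a depth $k_0=o(r)$. Consider this staircase. Write $k_i=k_0+iM$, $k=k_{r+1}$ and $\vartheta_i=e\,2^{i/r}$, and let $u_j$ be given by \eqref{rec} for this $k$ and $x=0$. Define $y_r=M/\vartheta_r$ and $y_i=y_{i+1}+(M+1)/\vartheta_i$ for $i<r$. We claim that
\begin{equation}\label{stair}
u_{k_i}(s)\le e^{\vartheta_i(s-y_i)}\qquad(0\le i\le r).
\end{equation}
For $i=r$, this follows from $u_{k_r}(s)\le(2s)^M/M!$. Suppose it holds for $i+1$. Let $\Gamma$ be a sum of $M$ independent exponential variables of rate $\vartheta_i$; its density is at most $\vartheta_i/\sqrt M$. Using $u_j\le g_j$ throughout block $i$, we obtain
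\begin{align*}
u_{k_i}(s)&\le e^{-M}\,\E\big(e^{\vartheta_i\Gamma}u_{k_{i+1}}(s-\Gamma)\mathbf 1_{\Gamma\le s}\big)\\
&\le e^{-M+\vartheta_i(s-y_{i+1})}\frac{\vartheta_i}{\sqrt M}\int_{-\infty}^\infty e^{-\vartheta_iz}\min(1,e^{\vartheta_{i+1}z})\,dz
=\frac{e^{-M+\vartheta_i(s-y_{i+1})}}{\sqrt M}\Big(1+\frac1{2^{1/r}-1}\Big).
\end{align*}
The last bracket is at most $3r\le\sqrt M/e$, which proves \eqref{stair}. Since $f\le2<\vartheta_0=e$, the first $k_0$ steps of the recursion preserve the bound, so $u_0(s)\le e^{e(s-y_0)}$.

By \eqref{tbar}, we can choose $n$ with $\bar t_n\in[y_0-2,y_0-1]$. Then $\log n$ is of order $r^3$. Moreover $\lambda(k,\bar t_n)=0$, so $\log(1+\MM_n(k))=O(1)$ by \eqref{median}. It remains to show that $\Phi(k,t_n^*)\ge\kappa r$.

By Jensen's inequality, $B_j(x)\ge j\exp(-1-(S_j-x)/j)$ for all $j$, so $F(t)\le\max_j\log m_t(j)+O(\log t)$. As $f\le2$, this maximum is attained at some $j\le2t$. As $\theta_c\ge e$, Proposition \ref{ctequiv} gives $F(\tau_n)\le\log n+O(\log\log n)$ almost surely, for all large $n$. Since $F$ is Lipschitz and $\tau_n-\bar t_n=O(\log\log n)$, the same bound holds for $F(\bar t_n)$. Arguing as at the end of Section \ref{sec5}, we get $t_n^*\ge\bar t_n-O(\log\log n)$.

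Jensen's inequality on each linear piece of $R$ gives
\[
B_k(0)\le\sum_{j<k}\frac1{ef(j)}\le k_0+\sum_{i=0}^r\frac M{\vartheta_i}\le y_0+k_0-\frac r{2e}.
\]
So for our choice of $n$, we have $t_n^*\ge B_k(0)+r/6$ when $r$ is large. Finally, for $x\le k$ all the slopes of $R$ are at least $-1$, because $S\ge0$. Hence $B_k(x)\le B_k(0)+x$, and $\Phi(k,t_n^*)\ge r/6$.
\end{proof}

\end{document}
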